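\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label={\upshape(\roman*)}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\ra}{\rightarrow}
\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cI{\mathcal I}\def\cK{\mathcal K}
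\def\cL{\mathcal L}\def\cN{\mathcal N}\def\cO{\mathcal O}\def\cS{\mathcal S}
\def\cT{\mathcal T}\def\cU{\mathcal U}\def\cV{\mathcal V}\def\cX{\mathcal X}
\def\cY{\mathcal Y}\def\cZ{\mathcal Z}
\def\AA{\mathbb A}\def\FF{\mathbb F}\def\GG{\mathbb G}\def\PP{\mathbb P}
\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\Sp{\mathrm{Sp}}
\def\DM{\mathrm{DM}}\def\SH{\mathrm{SH}}\def\CH{\mathrm{CH}}

\title[The motivic homotopy type of the stack of vector bundles]{On the motivic homotopy type of the moduli stack of vector bundles on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stack of vector bundles of fixed rank and degree on a smooth projective curve in the unstable motivic homotopy category. We show that it is equivalent to the stack of bundles with a generically surjective map to any fixed bundle of smaller rank, and we find the optimal range in which a Quot scheme of matrix divisors approximates it. We obtain a filtration whose graded pieces are Thom spaces over Quot schemes. It splits with coefficients in any $\SL$-orientable ring spectrum, which gives a formula for the Milnor--Witt motive; for the stacks with fixed determinant this hypothesis is also necessary. Finally, we determine the coefficient rings for which the Voevodsky motive is always generated by the motive of the curve.
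\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a field $k$ and a smooth projective geometrically connected curve $C$ of genus $g$ over $k$. Vector bundles on $C$ of rank $n\geq 1$ and degree $d$ form a smooth algebraic stack $\Bun_{n,d}$. The subject of this paper is the class of this stack in the motivic homotopy category of Morel and Voevodsky \cite{MV}, which is a finer invariant than its motive.

We first recall earlier work. Harder and Narasimhan \cite{HN} approached the cohomology of moduli of bundles through point counts, and Atiyah and Bott \cite{AB} through gauge theory. Bifet, Ghione and Letizia \cite{BGL} gave an algebraic treatment using the smooth projective Quot schemes $\Div_{n,d}(D)$ of matrix divisors $E\subset\cO_C(D)^{\oplus n}$, and Behrend and Dhillon \cite{BD} carried this method to the Grothendieck ring of varieties. Hoskins and Pepin Lehalleur lifted it to Voevodsky's category $\DM(k,R)$. Their main theorem \cite[Theorem 1.1]{HPL1} states that, for a divisor $D>0$,
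\begin{equation}\label{eq hpl}
M(\Bun_{n,d})\simeq\hocolim_l M(\Div_{n,d}(lD)).
\end{equation}
They deduced that, if $R$ is a $\QQ$-algebra, this motive lies in the localising tensor subcategory generated by $M(C)$ \cite[Theorem 1.2]{HPL1}. For $C(k)\neq\emptyset$ they conjectured the formula
\begin{equation}\label{eq conj}
M(\Bun_{n,d})\simeq M(\Jac C)\otimes M(B\GG_m)\otimes\bigotimes_{i=1}^{n-1}\ \bigoplus_{j\geq0}M(C^{(j)})\{ij\},
\end{equation}
and they proved it for $R=\QQ$ in \cite{HPL2}. On the unstable side, Hogadi and Yadav \cite{HY} showed that the stack of bundles with fixed determinant is $\AA^1$-connected.

Our first result strengthens \eqref{eq hpl} in three ways: it is unstable, it gives models which involve no limit, and it gives the exact accuracy of each finite stage. For a vector bundle $F$ of rank at most $n$, let $\Div_{n,d}(F)$ be the stack of bundles $E\in\Bun_{n,d}$ with a generically surjective map $E\ra F$. For $F=\cO_C(D)^{\oplus n}$ this is $\Div_{n,d}(D)$. A map is a \emph{$c$-birational equivalence} if it becomes invertible once we invert motivic equivalences and open immersions with complement of codimension greater than $c$ (Definition \ref{def bir}).

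\begin{thm}\label{thm A}
Let $F$ be a vector bundle on $C$.
\begin{enumerate}
\item If $\rk F<n$, then $\Div_{n,d}(F)\ra\Bun_{n,d}$ is a motivic equivalence, whatever the degree of $F$.
\item If $\rk F=n$ and $N:=\deg F-d\geq g$, then $\Div_{n,d}(F)\ra\Bun_{n,d}$ is an $(N-g)$-birational equivalence. If moreover $N\geq2g-1$, it is not an $(N-g+1)$-birational equivalence.
\item For any divisor $D>0$, the map $\colim_l\Div_{n,d}(lD)\ra\Bun_{n,d}$ is a motivic equivalence.
\end{enumerate}
\end{thm}

Thus $\Div_{n,d}(D)$ approximates $\Bun_{n,d}$ up to codimension $n\deg D-d-g$, whereas the estimates of \cite{HPL1} give $\deg D$ minus a constant. We make no claim of optimality in the finitely many degrees $g\leq N\leq2g-2$. Part (iii) is a variant of a standard contractibility argument; the main point is (i). There the forgetful map can be very far from surjective: if $F$ is very negative, its image consists of very unstable bundles. The proof moves poles from one summand of the target to another along an affine line.

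Taking $F$ of rank $n-1$ leads to a formula. Let $Q_m$ be the Quot scheme of length $m$ torsion quotients of $F$. For a line bundle $L$ of degree $d$, let $\Bun^{\simeq L}_{n,d}$ be the stack of bundles $E$ with an isomorphism $\det E\simeq L$; for $L=\cO_C$ this is $\Bun_{\SL_n}$. We call a commutative ring spectrum $A$ in $\SH(k)$ \emph{$\SL$-orientable} if the universal special linear bundles have Thom classes in $A$-cohomology (Definition \ref{def SL}).

\begin{thm}\label{thm B}
Let $(\Bun,\cB)$ be either $(\Bun_{n,d},\Bun_{1,d})$ or $(\Bun_{n,d}^{\simeq L},\Spec k)$, and let $F$ be a vector bundle of rank $n-1$.
\begin{enumerate}
\item Up to motivic equivalence, $\Bun$ has an exhaustive increasing filtration whose $m$-th graded piece is the Thom space of an explicit rank $m$ vector bundle $\cN_m$ on $\cB\times Q_m$.
\item If $A$ is $\SL$-orientable, this filtration splits with coefficients in $A$, and
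\[A\wedge\Sigma^\infty_+\Bun\simeq\bigoplus_{m\geq0}A\wedge\Sigma^\infty\Th(\cN_m).\]
\item Conversely, if the filtration of $\Bun^{\simeq L}_{n,d}$ splits with coefficients in $A$ for $C=\PP^1$, $L=\omega_C$, $F=\cO_C^{\oplus n-1}$ and all $n$, then $A$ is $\SL$-orientable.
\end{enumerate}
\end{thm}

Part (ii) computes the Milnor--Witt motive and the Chow--Witt groups of $\Bun$ in terms of Quot schemes, and it also applies to special linear cobordism. For ordinary motivic cohomology it specialises to \eqref{eq conj}. With coefficients in the sphere spectrum the formula fails for $\Bun_{n,d}$, for every curve and every $n\geq2$ (Proposition \ref{prop sphere}). The filtration is a global relative of Mitchell's filtration of $\Omega SU(n)$ \cite{Mi}. Our proof does not use or address the conjecture on Bia{\l}ynicki-Birula decompositions in \cite[Conjecture 3.9]{HPL1}.

Our last result is the optimal form of \cite[Theorem 1.2]{HPL1}. Write $\langle C\rangle$ for the localising tensor subcategory of $\DM(k,R)$ generated by $M(C)$.

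\begin{thm}\label{thm C}
Let $g\geq2$. If $g!$ is invertible in $R$, then $M(\Bun_{n,d})\in\langle C\rangle$ for every curve $C$ of genus $g$. Otherwise there is a curve of genus $g$ with a rational point, over a field of characteristic zero, such that $M(\Bun_{n,d})\notin\langle C\rangle$ for all $n$ and $d$.
\end{thm}

The paper is organised as follows. In \S\ref{sec stacks} we collect what we need about homotopy types of stacks. In \S\ref{sec bun} we prove Theorems \ref{thm A} and \ref{thm B}. In \S\ref{sec cons} we compare with earlier formulae and prove Theorem \ref{thm C}.

\medskip\noindent\textbf{Notation and conventions.} The field $k$ is arbitrary. Whenever $\DM(k,R)$ appears, the exponential characteristic of $k$ is assumed to be invertible in $R$. We write $\{i\}$ for the twist $(i)[2i]$ and $C^{(j)}$ for the $j$-th symmetric power of $C$. Projective bundles parametrise quotient lines. Pullbacks of vector bundles are often left out of the notation.

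\section{Homotopy types of schemes and stacks}\label{sec stacks}

\subsection{Motivic spaces}
We work with presheaves of spaces on smooth $k$-schemes of finite type; restricting to smooth affine schemes gives the same homotopy theory. A \emph{motivic space} is an $\AA^1$-invariant Nisnevich sheaf, and a \emph{motivic equivalence} is a map inverted by the corresponding localisation. Motivic equivalences are stable under colimits. All colimits are homotopy colimits.

An algebraic stack is regarded as a presheaf of groupoids. The smooth stacks whose homotopy types we study have affine diagonal and are covered by open substacks $[X/\GL_a]$ with $X$ a scheme. This is standard for $\Bun_{n,d}$, and it passes to stacks which are separated and schematic over it. As $\GL_a$-torsors are Zariski locally trivial, such a stack has a smooth atlas with Zariski-local sections, and it is motivically equivalent to the colimit of the \v{C}ech nerve \cite[Theorem 1.2]{CDH}. The resulting motive agrees with that of \cite{HPL1}, by \cite{CDH}.

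Homotopy purity \cite{MV} is functorial for smooth maps, so it holds for these stacks: a smooth closed substack $\cZ\subset\cX$ gives $\cX/(\cX-\cZ)\simeq\Th(N_{\cZ/\cX})$. A vector bundle, or more generally a vector bundle stack, is contracted onto its zero section by scaling. Its projection is therefore a motivic equivalence after any base change.

\subsection{Birational equivalences}
The following notion is the unstable version of one studied by Pelaez \cite{Pe}.

\begin{defn}\label{def bir}
Let $c\geq0$. A motivic space $\cY$ is \emph{$c$-birational} if $\cY(X)\ra\cY(U)$ is an equivalence for every open immersion $U\subset X$ of smooth schemes with complement of codimension greater than $c$. A map $f$ is a \emph{$c$-birational equivalence} if $\mathrm{Map}(f,\cY)$ is an equivalence for all such $\cY$.
\end{defn}

These maps satisfy the two-out-of-three property. By passing to \v{C}ech nerves, they include open immersions of smooth stacks with complement of codimension greater than $c$. The Eilenberg--MacLane space $K(\ZZ(q),p)$ is $c$-birational for $q\leq c$, by the localisation sequence. Hence a $c$-birational equivalence induces isomorphisms on motivic cohomology in weights at most $c$, and in particular on $\CH^q$ for $q\leq c$.

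\subsection{Motives with coefficients in a ring spectrum}\label{sec gysin}
Let $A$ be an $E_\infty$-ring in $\SH(k)$. For a smooth stack $p:\cX\ra\Spec k$ as above, $\SH(\cX)$ is the limit of $\SH$ over the \v{C}ech nerve of an atlas with local sections \cite{Ch}. The functor $p^*$ has a left adjoint $p_\sharp$, computed as a colimit over this nerve, and similarly for any smooth map of such stacks. For a virtual vector bundle $\xi$ on $\cX$, we define the $A$-modules
\[M_A(\cX;\xi):=p_\sharp\Sigma^\xi A,\qquad M_A(\cX):=M_A(\cX;0)=A\wedge\Sigma^\infty_+\cX.\]
If $\xi$ is a vector bundle, then $M_A(\cX;\xi)=A\wedge\Sigma^\infty\Th(\xi)$.

Let $Q$ be smooth and projective, let $\cZ\subset\cX\times Q$ be a smooth closed substack with normal bundle $W$, and let $\pi:\cZ\ra\cX$ be the projection. Purity and the equivalence $q_*\simeq q_\sharp\Sigma^{-T_Q}$ for $q:\cX\times Q\ra\cX$ identify $p_\sharp\pi_*A$ with $M_A(\cZ;W-T_Q)$. Indeed, both hold for schemes compatibly with smooth base change \cite[\S\S5--6]{Ho}, and so they pass to the colimit. Applying $p_\sharp$ to the unit $A\ra\pi_*A$ gives the Gysin map
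\[\pi^!:M_A(\cX)\ra M_A(\cZ;W-T_Q).\]
It has the following two properties.
\begin{enumerate}[label={\upshape(G\arabic*)}]
\item If $\cU\subset\cX$ is open, the restriction of $\pi^!$ to $M_A(\cU)$ is the Gysin map of $\pi^{-1}(\cU)\ra\cU$ followed by the map induced by $\pi^{-1}(\cU)\subset\cZ$.
\item If $\pi$ is a closed immersion, then $\pi^!$ is the cofibre of $M_A(\cX-\cZ)\ra M_A(\cX)$.
\end{enumerate}
The first is base change and the second is the localisation theorem.

\begin{defn}\label{def SL}
The ring spectrum $A$ is \emph{$\SL$-orientable} if, for each $r$, there is an equivalence of $A$-modules $\Sigma^VA\simeq A\{r\}$ over $B\SL_r$, where $V$ is the universal bundle.
\end{defn}

Pullback along $\Spec k\ra B\SL_r$ is conservative. So such an equivalence is the same as a \emph{Thom class}: a map $M_A(B\SL_r;V)\ra A\{r\}$ whose restriction to the Thom space of the fibre over the base point is an equivalence. No multiplicativity is required. Every $\mathrm{MSL}$-algebra is $\SL$-orientable. So are all oriented ring spectra, and the spectrum representing Milnor--Witt motivic cohomology \cite{An,MW}.

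\begin{lemma}\label{lem thom}
Let $A$ be $\SL$-orientable. If two vector bundles $W$ and $W'$ on $\cX$ have the same rank and isomorphic determinants, then $\Sigma^WA\simeq\Sigma^{W'}A$ over $\cX$.
\end{lemma}
\begin{proof}
Let $\lambda$ be the determinant and $r$ the rank. Both $W\oplus\lambda^{-1}$ and $W'\oplus\lambda^{-1}$ are pulled back from $B\SL_{r+1}$, so both modules are equivalent to $\Sigma^{-\lambda^{-1}}A\{r+1\}$.
\end{proof}

\section{The homotopy type of the stack of vector bundles}\label{sec bun}

In this section, $\cB$ is either $\Bun_{1,d}$ or $\Spec k$, the latter mapping to $\Bun_{1,d}$ through a line bundle $L$. We write $\Bun$ and $\Div(F)$ for the base changes of $\Bun_{n,d}$ and $\Div_{n,d}(F)$ to $\cB$ along the determinant map.

\subsection{Matrix divisors}
An $S$-point of $\Div_{n,d}(F)$ is a family $E\in\Bun_{n,d}(S)$ with a map $\phi:E\ra F_S$ which is surjective at the generic point of every fibre of $C\times S\ra S$. Up to duality, these stacks go back to Laumon \cite{La}. The forgetful map to $\Bun_{n,d}$ is schematic, separated and of finite type, and it is an isomorphism for $F=0$. If $\rk F=n$ and $N=\deg F-d\geq0$, then $\Div_{n,d}(F)$ is the Quot scheme of length $N$ quotients of $F$, which is smooth and projective of dimension $nN$.

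The next lemma is in the spirit of \cite[\S4.2]{MV}; for the simplicial criterion in its proof, compare \cite{EHKSY}. The case $F=0$ and $G=\cO_C^{\oplus n}$ is Theorem \ref{thm A}(iii).

\begin{lemma}\label{lem contr}
Let $F$ and $G$ be vector bundles with $\rk F+\rk G\leq n$, and let $D>0$. Then $\colim_l\Div(F\oplus G(lD))\ra\Div(F)$ is a motivic equivalence.
\end{lemma}
\begin{proof}
Let $U$ be the affine curve $C-D$. A point of the colimit over an affine scheme $S$ is a point $(E,\phi)$ of $\Div(F)$ together with a map $E|_U\ra G|_U$, such that the two maps are jointly generically surjective on each fibre. Write $G|_U$ as a sum of line bundles and forget the components one at a time. Colimits of presheaves are universal, so it suffices to treat the fibre $Y\ra S$ of one such step over a smooth affine scheme $S=\Spec B$.

This fibre is described as follows. We are given a map $\phi':E|_U\ra F'$, generically surjective on each fibre, with $r:=\rk F'<n$, and a line bundle $G'$ on $U$. Consider the map of finite projective $\cO(U\times S)$-modules
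\[\lambda:M=\Hom(E|_U,G')\ra M'=\Hom\bigl({\textstyle\bigwedge^{r+1}}E|_U,\det F'\otimes G'\bigr),\qquad\psi\mapsto\psi\wedge{\textstyle\bigwedge^r}\phi'.\]
Since $r<n$, it is non-zero over every point of $S$. For a $B$-algebra $B'$, the set $Y(B')$ consists of the $\psi\in M_{B'}$ such that $\lambda(\psi)$ is non-zero over every point of $\Spec B'$.

We claim that $Y(B')\ra Y(B'/J)$ is surjective for every Noetherian $B'$ and every ideal $J$. Lift a given element to $v_0\in M_{B'}$, and let $v_1,\dots,v_e$ generate $JM_{B'}$ over $\cO(U_{B'})$. Over each point of $\Spec B'$ some $\lambda(v_i)$ is non-zero. Choose a finite map $h:U\ra\AA^1$. Then $M'_{B'}$ is a direct summand of $B'[h]^{\oplus b}$ for some $b$. Let $a$ exceed the degrees of all coordinates of all the $\lambda(v_i)$, and put $\psi=\sum_ih^{ai}v_i$. This is congruent to $v_0$ modulo $J$. Every coefficient of every $\lambda(v_i)$ occurs as a coefficient of $\lambda(\psi)$, so $\psi\in Y(B')$. This proves the claim.

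Now let $S'\ra S$ be a map from a smooth affine scheme. Since $M$ is flat over $B$, compatible points of $Y$ on the faces of the algebraic simplex $S'\times\Delta^q$ glue to a point on $S'\times\partial\Delta^q$. By the claim, this point extends to $S'\times\Delta^q$. Hence $Y(S'\times\Delta^\bullet)$ is a contractible Kan complex, and $Y\ra S$ is a motivic equivalence.
\end{proof}

\subsection{Changing the target bundle}
Families of bundles over $\AA^1$ were used in \cite{AM} to compare homotopy types of projective bundles, and in \cite{HY} to prove $\AA^1$-connectedness. We apply them to Quot schemes.

\begin{lemma}\label{lem conc}
Let $H$ be a rank $n$ vector bundle on $C\times\AA^1$, and let $P\ra\AA^1$ be the family with fibres $\Div(H_t)$. Then the inclusions of $\Div(H_0)$ and $\Div(H_1)$ in $P$ are motivic equivalences over $\Bun$.
\end{lemma}
\begin{proof}
We may assume that $N=\deg H_0-d\geq0$. First let $\cB=\Bun_{1,d}$. The divisor of $\det\phi$ defines a map $P\ra C^{(N)}$. Since $\det H$ is pulled back from $C$, the determinant map $P\ra\Bun_{1,d}$ factors through it.

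For an affine open $U\subset C$, the preimage $P_U$ of $U^{(N)}$ depends only on $H|_{U\times\AA^1}$. This bundle is pulled back from $U$, by homotopy invariance of vector bundles on smooth affine schemes \cite{Li}. So for $i=0,1$ there is an isomorphism $P_U\simeq\Div(H_i)_U\times\AA^1$ over $C^{(N)}$ which is the identity on the fibre over $i$. Finitely many $U^{(N)}$ cover $C^{(N)}$, and their intersections are of the same form. The lemma follows by Zariski descent. The covering and the isomorphisms lie over $\Bun_{1,d}$, so the argument is stable under base change to $\cB$.
\end{proof}

Fix a closed point $x\in C$. An inclusion of vector bundles $F\subset F'$ is an \emph{elementary modification} if $F'/F\simeq\kappa(x)$. Given two elementary modifications $F\subset F'$ and $G\subset G'$, identify $(F'\oplus G')/(F\oplus G)$ with $\kappa(x)^{\oplus2}$. The preimage of the line spanned by $(1-t,t)$ is a vector bundle $H$ on $C\times\AA^1$ with
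\begin{equation}\label{eq exch}
F\oplus G\subset H_t\subset F'\oplus G',\qquad H_0=F'\oplus G,\qquad H_1=F\oplus G'.
\end{equation}

\begin{thm}\label{thm exact}
If $\rk F<n$, then $\Div(F)\ra\Bun$ is a motivic equivalence.
\end{thm}
\begin{proof}
By Lemma \ref{lem contr}, $\colim_l\Div(F(lx))\ra\Bun$ is a motivic equivalence. It therefore suffices to prove that $\Div(F)\ra\Div(F')$ is one for every elementary modification $F\subset F'$ of bundles of rank less than $n$.

Let $G$ be a bundle of rank $n-\rk F\geq1$. Refine the sequence $G\subset G(x)\subset\cdots$ to a sequence of elementary modifications $G_0\subset G_1\subset\cdots$, and put
\[X_a=\Div(F\oplus G_a),\qquad Y_a=\Div(F'\oplus G_a).\]
These are schemes. By Lemma \ref{lem contr} again, it suffices to show that $\colim X_a\ra\colim Y_a$ is a motivic equivalence.

Let $P_a$ be the family of Lemma \ref{lem conc} for the bundle \eqref{eq exch} attached to $F\subset F'$ and $G_a\subset G_{a+1}$. Its fibres over $0$ and $1$ are $Y_a$ and $X_{a+1}$. The inclusions in \eqref{eq exch} give maps $X_a\times\AA^1\ra P_a\ra Y_{a+1}$. The first is a monomorphism, and the composite factors through $X_a$. Form the pushout of presheaves of sets
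\[\overline P_a=P_a\sqcup_{X_a\times\AA^1}X_a.\]
It is a homotopy pushout, so $P_a\ra\overline P_a$ is a motivic equivalence. In $\overline P_a$ the two maps $X_a\ra Y_a\ra P_a$ and $X_a\ra X_{a+1}\ra P_a$ become equal. We thus have a strictly commutative diagram
\[\xymatrix@R=1.3em{X_a\ar[r]\ar[d]&X_{a+1}\ar@{=}[r]\ar[d]&X_{a+1}\ar[d]\\Y_a\ar[r]&\overline P_a\ar[r]&Y_{a+1}}\]
whose rows compose to the transition maps. The middle vertical arrow is a motivic equivalence by Lemma \ref{lem conc}. Placing these diagrams side by side exhibits $\colim X_a\ra\colim Y_a$ as the colimit of the middle arrows, which concludes the proof.
\end{proof}

\subsection{The filtration by the defect}\label{sec filt}
Let $F$ have rank $n-1$ and put $\cX=\Div(F)$. The \emph{defect} of a point $(E,\phi)$ is the length of the cokernel of $\phi$. The open substacks $\cX_{\leq m}$ of points of defect at most $m$ exhaust $\cX$.

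The Quot scheme $Q_m$ is smooth and projective of dimension $(n-1)m$. Let $0\ra\cI\ra F\ra\cT\ra0$ be its universal sequence. Let $\cE$ be the universal bundle on $C\times\cX$, let $\cL$ be the line bundle on $C\times\cB$ classified by $\cB\ra\Bun_{1,d}$, and put $\cK=\cL\otimes(\det\cI)^{-1}$. Writing $\mathrm{pr}$ for the projections along $C$, we define vector bundles
\[\cN_m=\mathrm{pr}_*\sHom(\cK,\cT)\ \text{ on }\cB\times Q_m,\qquad W_m=\mathrm{pr}_*\sHom(\cE,\cT)\ \text{ on }\cX\times Q_m,\]
of ranks $m$ and $nm$. Let $\cZ_m\subset\cX\times Q_m$ be the zero locus of the section $\cE\ra F\ra\cT$ of $W_m$, and let $\pi_m:\cZ_m\ra\cX$ be the projection.

\begin{prop}\label{prop strata}\
\begin{enumerate}
\item The stacks $\cX$ and $\cZ_m$ are smooth, and the normal bundle of $\cZ_m$ is $W_m$.
\item The restriction of $\pi_m$ to $\cS_m:=\pi_m^{-1}(\cX_{\leq m})$ is a closed immersion into $\cX_{\leq m}$, with complement $\cX_{\leq m-1}$ and normal bundle $\cN_m$. The map $\cS_m\ra\cB\times Q_m$ is a vector bundle stack.
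\item On $\cZ_m$ we have $\det W_m\simeq\det(T_{Q_m}\oplus\cN_m)$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Dualising $\phi$ gives an exact sequence $0\ra F^\vee\ra E^\vee\ra\mathcal G\ra0$, with $\mathcal G$ a flat family of coherent sheaves of rank one. So $\Div_{n,d}(F)$ is open in the stack of such extensions, which is a vector bundle stack over a component of the smooth stack $\Coh_1$ of rank one coherent sheaves. The determinant map of $\Coh_1$ is smooth, because tensoring with line bundles identifies $\Coh_1$ with the product of one fibre and the Picard stack. Hence $\cX$ is smooth over $\cB$. By Riemann--Roch its dimension is $n\deg F$ plus a constant independent of $F$.

The stack $\cZ_m$ is the family of the stacks $\Div(I)$ for $I\in Q_m$. The same argument over $Q_m$ shows that it is smooth of dimension $\dim\cX-nm+\dim Q_m$. The section of $W_m$ is therefore transverse to the zero section.

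(ii) At a point $(E,\phi,I)$ of $\cZ_m$ the defect is at least $m$, with equality exactly when $E\ra I$ is surjective. In families on $\cS_m$ we thus have $I=\mathrm{im}\,\phi$. So $\cS_m\ra\cX_{\leq m}$ is a proper monomorphism, with image the locus of defect $m$. The kernel of $\cE\ra\cI$ is $\cK$, so $\cS_m$ is the stack of extensions of $\cI$ by $\cK$. The normal bundle is the quotient of $W_m$ by $T_{Q_m}=\mathrm{pr}_*\sHom(\cI,\cT)$, which is $\cN_m$.

(iii) We have $T_{Q_m}\oplus\cN_m=\mathrm{pr}_*\sHom(\cI\oplus\cK,\cT)$, and there is a given isomorphism $\det\cE\simeq\det(\cI\oplus\cK)$. Let $S\ra\cZ_m$ be a map from a scheme. The divisor $\Delta\subset C\times S$ of $\det\cI\ra\det F$ is finite over $S$ and annihilates $\cT$. Locally on $S$, the restrictions of $\cE$ and $\cI\oplus\cK$ to $\Delta$ are free, and there is an isomorphism between them which induces the given one on determinants. This gives local isomorphisms between the two line bundles in the statement.

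Two choices differ by an element of $\SL_n(\cO(\Delta))$. Over a semilocal ring $\SL_n$ is generated by elementary matrices, so locally on $S$ this element is a product of elementary matrices. These act unipotently on $(\mathrm{pr}_*\cT)^{\oplus n}$. Hence the local isomorphisms are independent of all choices, and they glue compatibly with base change.
\end{proof}

By purity, $\cX_{\leq m}/\cX_{\leq m-1}\simeq\Th(\cN_m)$. Together with Theorem \ref{thm exact}, this proves Theorem \ref{thm B}(i).

\subsection{The optimal range}

\begin{proof}[Proof of Theorem \ref{thm A}(ii)]
Here $\cB=\Bun_{1,d}$. By Lemma \ref{lem conc}, we may replace $F$ by any bundle connected to it by a family over $\AA^1$. Choose a quotient line bundle and scale the extension class to reduce to $F=F'\oplus G$ with $\rk G=1$. If $n\geq2$, the family \eqref{eq exch} allows us to replace $G$ by $G(x)$ and $F'$ by a subsheaf. After enough such steps, $\Hom(G,F'\otimes\omega_C)=0$. By Serre duality, $\Ext^1(I,G)=0$ for every subsheaf $I\subset F'$, over any extension of $k$.

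Put $X=\Div(F)$ and $\cX=\Div(F')$. Consider a point of the stratum $\cS_m$ of $\cX$, given by an extension $0\ra K\ra E\ra I\ra0$. The line bundle $\Lambda=K^{-1}\otimes G$ has degree $N-m$, and
\[0\ra\Hom(I,G)\ra\Hom(E,G)\ra H^0(\Lambda)\ra0\ \text{ is exact},\qquad\Ext^1(E,G)=H^1(\Lambda).\]
A map $E\ra G$ defines a point of $X$ exactly when its image in $H^0(\Lambda)$ is non-zero.

Let $\cX^\circ\subset\cX$ be the open substack where $\Ext^1(E,G)=0$. Let $\cV\ra\cX^\circ$ be the vector bundle with fibres $\Hom(E,G)$, and let $X^\circ\subset X$ be the preimage of $\cX^\circ$. We have a commutative diagram
\[\xymatrix@R=1.3em{X^\circ\ar@{^(->}[r]\ar@{^(->}[d]&\cV\ar[r]&\cX^\circ\ar@{^(->}[d]\\X\ar[rr]&&\cX}\]
in which the hooked arrows are open immersions of smooth stacks. We bound the codimensions of their complements, working over $\bar k$.

(a) The stratum $\cS_m$ has codimension $m$, and the map $\Lambda:\cS_m\ra\Bun_{1,N-m}$ is smooth. In $\Pic^e(C)$ the locus $H^1\neq0$ is an image of $C^{(2g-2-e)}$, so it has codimension at least $e-g+2$. Thus $\cX-\cX^\circ$ has codimension at least $m+(N-m-g+2)=N-g+2$.

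(b) Over $\cS_m\cap\cX^\circ$, the complement of $X^\circ$ in $\cV$ is fibrewise a subspace of codimension $h^0(\Lambda)=N-m-g+1$. Thus $\cV-X^\circ$ has codimension at least $N-g+1$.

(c) A point of $X$ over $\cS_m$ consists of $I\in Q_m$, an effective divisor $D$ of degree $N-m$ with $K=G(-D)$, and an element of $\Hom(I,G/K)$. The first and third data contribute $(n-1)m+(n-1)(N-m)$ to the dimension. The point lies outside $X^\circ$ exactly when $D$ is contained in a canonical divisor, and such divisors form a family of dimension at most $g-1$. As $\dim X=nN$, the complement $X-X^\circ$ has codimension at least $N-g+1$.

It follows that $X\ra\cX$ is an $(N-g)$-birational equivalence. By Theorem \ref{thm exact}, so is $X\ra\Bun_{n,d}$.

Finally, suppose that $N\geq2g-1$ and put $c=N-g+1$. The spaces $H^0(\det E^{-1}\otimes\det F)$ form a vector bundle of rank $c$ on $\Bun_{n,d}$. On $X$ it has the nowhere vanishing section $\det\phi$, so its top Chern class vanishes there. This class is non-zero on $\Bun_{n,d}$. Indeed, over $\bar k$ consider the map $B\GG_m\ra\Bun_{n,d}$ which scales a line bundle summand of a split bundle. The class pulls back to the $c$-th power of a generator of $\CH^1(B\GG_m)$. So $\CH^c(\Bun_{n,d})\ra\CH^c(X)$ is not injective, and the map is not a $c$-birational equivalence.
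\end{proof}

\subsection{A formula for the motive}
We return to the notation of \S\ref{sec filt}. We say that the filtration \emph{splits with coefficients in $A$} if every map $M_A(\cX_{\leq m})\ra M_A(\cX)$ has an $A$-linear retraction.

\begin{proof}[Proof of Theorem \ref{thm B}(ii)]
By Proposition \ref{prop strata}(iii) and Lemma \ref{lem thom}, we have $\Sigma^{W_m-T_{Q_m}}A\simeq\Sigma^{\cN_m}A$ over the whole of $\cZ_m$. The bundle $\cN_m$ is pulled back from $\cB\times Q_m$, so we can define
\[\Phi_m:M_A(\cX)\xrightarrow{\pi_m^!}M_A(\cZ_m;W_m-T_{Q_m})\simeq M_A(\cZ_m;\cN_m)\ra M_A(\cB\times Q_m;\cN_m).\]
By (G1), the restriction of $\Phi_m$ to $\cX_{\leq m}$ is the Gysin map of $\cS_m\ra\cX_{\leq m}$ followed by
\[M_A(\cS_m;W_m-T_{Q_m})\simeq M_A(\cS_m;\cN_m)\ra M_A(\cB\times Q_m;\cN_m).\]
This last map is an equivalence by Proposition \ref{prop strata}(ii). By (G2), we get a cofibre sequence
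\[M_A(\cX_{\leq m-1})\ra M_A(\cX_{\leq m})\xrightarrow{\Phi_m}M_A(\cB\times Q_m;\cN_m).\]
All the $\Phi_j$ are defined on $M_A(\cX)$. By induction on $m$, the map
\[(\Phi_0,\dots,\Phi_m):M_A(\cX_{\leq m})\ra\bigoplus_{j\leq m}M_A(\cB\times Q_j;\cN_j)\]
is an equivalence, and it factors through $M_A(\cX)$. So the filtration splits. As $\Phi_{m+1}$ vanishes on $\cX_{\leq m}$, these equivalences commute with the inclusions up to homotopy. The formula follows by passing to the colimit and applying Theorem \ref{thm exact}.
\end{proof}

\subsection{Necessity of the orientation}

\begin{proof}[Proof of Theorem \ref{thm B}(iii)]
Here $C=\PP^1$, $L=\omega_C$ and $\cB=\Spec k$. For each $n$, the hypothesis and Theorem \ref{thm exact} give a map $\rho:M_A(\Bun)\ra M_A(\cX_{\leq1})$ which is a retraction of the forgetful map.

\emph{Step 1: a Thom class in rank two.} Let $n=2$ and let $V$ be the standard representation of $\SL_2$. The bundle $V^\vee\otimes\cO_C(-1)$ defines an open immersion $B\SL_2\ra\Bun$. Its preimage in $\cX$ is
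\[\cY=[\{(s_0,s_1)\in V\oplus V:(s_0,s_1)\neq0\}/\SL_2]\subset\cX_{\leq1},\]
where $s_0$ and $s_1$ are the values of $\phi$ at two rational points $x_0$ and $x_1$. Let $\cS\subset\cX_{\leq1}$ be the fibre of $\cS_1\ra Q_1=C$ over $x_0$. It is the stack of extensions of $\cO_C(-1)$ by $\cO_C(-1)$. So it lies in $\cY$, where it is the locus $s_0=0$, and it is isomorphic to $B\GG_a$.

Let $u:M_A(\Bun)\ra A\{2\}$ be the composite of $\rho$ with the Gysin map $M_A(\cX_{\leq1})\ra M_A(\cS;V)\simeq A\{2\}$. The smooth map $s_0:\cY\ra[V/\SL_2]$ gives a map of cofibre sequences
\[\xymatrix@R=1.3em{M_A(\cY-\cS)\ar[r]\ar[d]&M_A(\cY)\ar[r]\ar[d]&M_A(\cS;V)\ar[d]\\M_A([(V-0)/\SL_2])\ar[r]&M_A(B\SL_2)\ar[r]&M_A(B\SL_2;V).}\]
Both terms on the left are $A$, since $[(V-0)/\SL_2]=B\GG_a$. Hence both rows split. The right vertical arrow is the inclusion of the Thom space of a fibre. The restriction of $u$ to $\cY$ is the top right arrow. Therefore the restriction of $u$ to $B\SL_2$ descends to a Thom class.

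\emph{Step 2: for odd $r$, the map $M_A(\PP^{r-1})\ra M_A(\PP^r)$ has a retraction.} Let $p$ be the structure map of $\PP^r$ and let $i$ be the inclusion of a point outside $\PP^{r-1}$. The cofibre of our map is $p_\sharp A\ra p_\sharp i_*A\simeq A\{r\}$.

The complements of the zero sections in $\cO(1)$ and $\cO(-1)$ are isomorphic over $\PP^r$, so $\Sigma^{\cO(1)}\simeq\Sigma^{\cO(-1)}$. Step 1, applied to $\cO(1)\oplus\cO(-1)$, then gives $\Sigma^{\cO(1)\oplus\cO(1)}A\simeq A\{2\}$. As $r+1$ is even, the Euler sequence gives $\Sigma^{T_{\PP^r}}A\simeq A\{r\}$. Since $p_\sharp\simeq p_*\Sigma^{T_{\PP^r}}$, the cofibre map is a twist of $p_*A\ra p_*i_*A=A$. This map has a section, namely the unit. We obtain a retraction $\sigma$ whose fibre is $A\{r\}$.

\emph{Step 3: Thom classes in all ranks.} Let $r$ be odd, let $n=r+1$, and write $F=V\otimes\cO_C$, where $V$ is now the standard representation of $\SL_r$. This group acts on $\cX$ preserving the filtration, and the forgetful map factors through $[\cX/\SL_r]$. For a stack $\cY$ with an $\SL_r$-action, write $\underline M(\cY)$ for the relative $A$-motive of $[\cY/\SL_r]$ over $B\SL_r$. By adjunction, the composite of $M_A([\cX_{\leq1}/\SL_r])\ra M_A(\Bun)$ with $\rho$ gives a map from $\underline M(\cX_{\leq1})$ to the constant object $M_A(\cX_{\leq1})$. It is the identity over the base point.

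We have $Q_1=C\times\PP(V)$, and $\cT$ is the line bundle $\cO_{\PP(V)}(1)$ supported on the graph $\Gamma$ of $Q_1\ra C$. Moreover $\cK=\omega_C(\Gamma)$ is trivial on $\Gamma$ by adjunction. So $\cN_1=\cO_{\PP(V)}(1)$, equivariantly. The stack $\cX_{\leq0}$ is a vector bundle stack over a point. The Thom space of $\cO_{\PP(V)}(1)$ is $\PP(V\oplus k)$, pointed by the second summand. Using a rational point of $C$, we see that $\underline M(\PP(V\oplus k))$ is a retract of $\underline M(\cX_{\leq1})$. We thus obtain a map
\[t:\underline M(\PP(V\oplus k))\ra M_A(\PP^r)\]
to a constant object which is the identity over the base point. Hence $t$ is an equivalence.

Let $j:\underline M(\PP(V))\ra\underline M(\PP(V\oplus k))$ be the inclusion; its cofibre is $\Sigma^{V^\vee}A$. The composite $\sigma tj$ is the identity over the base point, so it too is an equivalence. The cofibre of $j$ is therefore equivalent to the fibre of $\sigma t$, which is the constant object $A\{r\}$. Since $V\mapsto V^\vee$ is an automorphism of $B\SL_r$, this gives a Thom class in rank $r$. Pulling back along $B\SL_{r-1}\ra B\SL_r$ gives one in rank $r-1$.
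\end{proof}

\section{Consequences and comparisons with previous results}\label{sec cons}

\subsection{Milnor--Witt motives and Voevodsky motives}
By Lemma \ref{lem thom}, the bundle $\cN_m$ enters Theorem \ref{thm B}(ii) only through its rank and determinant. The functors from $\SH(k)$ to Milnor--Witt motives and to Voevodsky motives factor through modules over the corresponding ring spectra. This gives the next two corollaries.

\begin{cor}
Let $k$ be perfect of characteristic different from $2$, and let $(\Bun,\cB)$ be as in Theorem \ref{thm B}. In the category of Milnor--Witt motives \cite{MW}, we have
\[\widetilde M(\Bun)\simeq\bigoplus_{m\geq0}\widetilde M(\Th(\det\cN_m))\{m-1\},\]
where Thom spaces are pointed. In particular,
\[\widetilde{\CH}{}^i(\Bun)\simeq\bigoplus_{m=0}^i\widetilde{\CH}{}^{i-m}(\cB\times Q_m,\det\cN_m).\]
\end{cor}

\begin{cor}
In $\DM(k,R)$ we have
\[M(\Bun)\simeq M(\cB)\otimes\bigotimes_{i=1}^{n-1}\ \bigoplus_{j\geq0}M(C^{(j)})\{ij\}.\]
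\end{cor}
\begin{proof}
Take $F=\cO_C^{\oplus n-1}$. By the Thom isomorphism, the $m$-th summand in Theorem \ref{thm B}(ii) has motive $M(\cB)\otimes M(Q_m)\{m\}$. By \cite[Corollary 3.7]{HPL1}, $M(Q_m)$ is the sum of the motives $\bigotimes_{i=1}^{n-1}M(C^{(m_i)})\{(i-1)m_i\}$ over all decompositions $m=m_1+\dots+m_{n-1}$.
\end{proof}

If $C(k)\neq\emptyset$, then $\Bun_{1,d}\simeq\Jac C\times B\GG_m$, and this is the formula \eqref{eq conj}.

\subsection{The stable homotopy type}
The following result shows that the formula for $\Bun_{n,d}$ does not lift to $\SH(k)$, even as an abstract equivalence.

\begin{prop}\label{prop sphere}
For $n\geq2$, the spectrum $\Sigma^\infty_+\Bun_{n,d}$ is not equivalent to $\bigoplus_m\Sigma^\infty\Th(\cN_m)$. The same holds with $\cN_m$ replaced by any rank $m$ vector bundle on $\Bun_{1,d}\times Q_m$.
\end{prop}
\begin{proof}
We may assume that $k$ is algebraically closed. Choose an odd prime $\ell\geq n$ invertible in $k$. \'Etale cohomology with $\FF_\ell$-coefficients, with its Steenrod operations, is a stable invariant. We compare the ranks of the operation $P^2:y\mapsto y^\ell$ on $H^4$.

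The group $H^4$ of the $m$-th Thom space is the product of the Thom class with $H^{4-2m}(\Jac C\times B\GG_m\times Q_m)$. The $\ell$-th power kills products of odd classes. It also kills $H^2(Q_1)$, since $\dim Q_1<\ell$. So each of $m=0,1,2$ contributes at most one to the rank, and the total is at most $3$.

On $\Bun_{n,d}$, let $a_i$ be the $i$-th Chern class of the universal bundle at a point of $C$, and let $f=\mathrm{pr}_*c_2(\cE)$. Consider the maps $B\GG_m^2\ra\Bun_{n,d}$ given by bundles $L_1\oplus L_2\oplus\cO_C^{\oplus n-2}$ with $\deg L_1=e$. They send
\[a_1\mapsto t_1+t_2,\qquad a_2\mapsto t_1t_2,\qquad f\mapsto dt_1+e(t_2-t_1)\qquad\text{in }\FF_\ell[t_1,t_2].\]
Comparing the coefficients of $e^2$, $e$ and $1$, we see that no non-zero linear combination of $f^2$, $a_1f$, $a_1^2$ and $a_2$ maps to zero for all $e$. As $\FF_\ell[t_1,t_2]$ is reduced, $P^2$ has rank at least $4$.
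\end{proof}

\subsection{Motives generated by the curve}

\begin{proof}[Proof of Theorem \ref{thm C}]
Suppose that $g!$ is invertible in $R$. Then so is $2g-2$, the degree of a canonical divisor. Hence $R$ and $R\{1\}$ are direct summands of $M(C)$. By \eqref{eq hpl} and \cite[Corollary 3.7]{HPL1}, it suffices to show that $M(X_j)\in\langle C\rangle$ for all $j$, where $X_j=C\times C^{(j)}$.

The motive $M(X_g)$ is a summand of $M(C^{g+1})$, since $C^g\ra C^{(g)}$ has degree $g!$. The map $X_g\ra C\times\Pic^j(C)$ sending $(y,D)$ to $(y,\cO_C(D+(j-g)y))$ is birational. So $M(C\times\Pic^j(C))$ is a summand of $M(X_g)$. The curve acquires a section over the base $C$. For $j\geq2g-1$, the scheme $X_j$ is therefore a projective bundle over $C\times\Pic^j(C)$, and $M(X_j)\in\langle C\rangle$.

To reach all $j$, we show by Dold's argument \cite{Do} that the map $\sigma:X_j\ra X_{j+1}$, $(y,D)\mapsto(y,D+y)$, is split injective on motives. Let $\tau_{j,i}:X_j\ra X_i$ be the finite correspondence which sums over the subdivisors of degree $i$. At the generic point one checks that $\tau_{j+1,i}\,\sigma=\tau_{j,i}+\sigma\,\tau_{j,i-1}$. Let $B_i$ be the cone of $M(X_{i-1})\ra M(X_i)$, with $X_{-1}=\emptyset$. The induced maps $M(X_j)\ra B_i$ for $i\leq j$ are compatible with $\sigma$. By induction on $j$ they give isomorphisms $M(X_j)\simeq\bigoplus_{i\leq j}B_i$, and $\sigma$ is split injective.

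Conversely, suppose that a prime $\ell\leq g$ is not invertible in $R$, and choose a map from $R$ to a field $\Lambda$ of characteristic $\ell$. Let $C$ be the generic complex curve of genus $g$ with one marked point. The Galois group acts on $V=H_1(C_{\bar k},\Lambda)$ through the full group $\Sp_{2g}(\FF_\ell)$, and trivially on Tate twists.

Assume that $M(\Bun_{n,d})\in\langle C\rangle$. The map $\det:\Bun_{n,d}\ra\Jac C\times B\GG_m$ has a section, so $M(\Jac C)$ is a compact object of $\langle C\rangle$. It therefore lies in the thick subcategory generated by the $M(C^a)$, $a\geq0$ \cite{Ne}. We have $\Hom(M(X),M(Y)[i])=0$ for smooth projective $X,Y$ and $i>0$. By \cite[Theorem 4.3.2]{Bo}, this thick subcategory has a bounded weight structure whose heart consists of the summands of finite sums of the $M(C^a)$. The same vanishing shows that $M(\Jac C)$ lies in the heart. Taking \'etale homology, $\bigwedge^\ell V$ is a summand of a finite sum of tensor powers of $V$.

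Restrict to the subgroup $\Sp_{2\ell}(\FF_\ell)$, for which $V$ is the sum of the standard representation $V_0$ and a trivial one. Let $e_1,f_1,\dots,e_\ell,f_\ell$ be a symplectic basis of $V_0$, and let $s$ permute the indices cyclically. Every positive tensor power of $V_0$ is free over $\Lambda[\langle s\rangle]$. By the Krull--Schmidt theorem, $\bigwedge^\ell V_0$ is the sum of a trivial representation and one which is free over $\Lambda[\langle s\rangle]$. It is not itself free, because $e_1\wedge\dots\wedge e_\ell$ spans an $s$-stable direct summand. So it has a non-zero trivial summand.

If $\ell$ is odd this is impossible, since $-1\in\Sp_{2\ell}(\FF_\ell)$ acts by $-1$. If $\ell=2$, then by Schur's lemma the invariant vectors in $\bigwedge^2V_0$ are spanned by $e_1\wedge f_1+e_2\wedge f_2$, and the invariant linear forms by the symplectic form. Their pairing is $2=0$, so again there is no trivial summand. This contradiction completes the proof.
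\end{proof}

\end{document}
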